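\documentclass{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{a4wide}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Jb}{\overline{J}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}

\title{A Lefschetz Theorem for Compactified Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
In \cite[8.1, 8.5]{AK}, Altman and Kleiman construct the compactified Jacobian $\Jb$ of an integral projective curve $X$. This is the projective scheme which parametrizes the rank-1 torsion-free sheaves on $X$ of Euler characteristic zero. We work over an algebraically closed field $k$, of any characteristic except where we say otherwise. We assume that $X$ has arithmetic genus $g\geq 1$, and we put no condition on its singularities.

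The determinant of cohomology gives a line bundle $\LL$ on $\Jb$ together with a section $\theta$, whose zero scheme $\Theta$ consists of the sheaves that have a nonzero global section. Soucaris and Esteves showed that $\LL$ is ample (see \cite{Soucaris, Esteves}).

When $X$ is smooth, $\Theta$ is the usual theta divisor and $\LL^3$ is very ample by the theorem of Lefschetz \cite[\S 17]{Mumford}. How much of this survives when $X$ is singular? In the introduction to \cite{Esteves}, Esteves poses two problems: to decide whether $\Theta$ is always a Cartier divisor, and to find the smallest $n$ for which $\LL^n$ is very ample. For the second problem he obtains the following bound.

\begin{prop}(\cite[Theorem 7]{Esteves})\label{prop-esteves}
Let $e_X$ be the largest dimension of a fiber $I\otimes k(x)$, where $I$ runs over the rank-1 torsion-free sheaves on $X$ and $x$ over the points of $X$. Then $\LL^n$ is very ample for
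\[
n\geq \max(e_X,2)+1.
\]
\end{prop}

The number $e_X$ is the largest multiplicity of a point of $X$. So this gives the Lefschetz theorem for curves with only double points, but the bound grows with the singularities, even for plane curves. We know of no later improvement. The embeddings by theta functions in \cite{ACK} apply to much more general moduli spaces, but they do not come with an explicit exponent.

We begin with the first problem. Soucaris showed that $\theta$ cuts out a Cartier divisor on the reduction of $\Jb$ \cite[Theorem 8]{Soucaris}. The question for $\Jb$ itself is raised again by Casalaina-Martin and Kass in \cite[\S 3.1]{CMK}, along with the question of whether $\Theta$ is the image of the Abel map. Both statements were known for curves with planar singularities.

\begin{prop}\label{prop-cartier}
For every integral curve $X$, the scheme $\Theta$ is an effective Cartier divisor on $\Jb$. It is the scheme theoretic image of the Abel map
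\[
\mathcal{A}:\Quot^{g-1}(\omega_X)\rightarrow \Jb
\]
which sends a length $g-1$ quotient of the dualizing sheaf to its kernel.
\end{prop}

Our main result concerns the second problem. A space $V$ of sections of a line bundle is called \emph{$r$-very ample} if it surjects onto the sections of that bundle over every closed subscheme of length at most $r+1$. Thus $V$ is $1$-very ample exactly when it defines a closed embedding. A line bundle is $r$-very ample if its space of global sections is.

If $L_1,\dots,L_n$ are line bundles of degree zero on $X$ with trivial product, then the product of the corresponding translates of $\theta$ is a section of $\LL^n$. We make this precise in section \ref{sec-translates}, and we denote the span of these products by $V_n\subset H^0(\Jb,\LL^n)$.

\begin{thm}\label{thm-main}
Let $X$ be an integral projective curve and let $r\geq 0$. For every $n\geq r+2$, the space $V_n$ is $r$-very ample. In particular, so is $\LL^n$.
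\end{thm}

For smooth complex curves, the statement about $\LL^n$ is contained in a theorem of Bauer and Szemberg on abelian varieties \cite{BS}. The exponent $r+2$ cannot be lowered for any curve of geometric genus at most one (proposition \ref{prop-sharp}). For $r=1$ it cannot be lowered for any curve at all, so the answer to the second problem does not depend on $X$.

\begin{cor}\label{cor-three}
For every integral projective curve of positive arithmetic genus and every $n\geq 1$, the line bundle $\LL^n$ is very ample if and only if $n\geq 3$.
\end{cor}

In \cite[Question 9]{Esteves}, Esteves also asks for which integral curves the theta sections of the split bundles $L_1\oplus L_2\oplus L_3$ suffice to embed $\Jb$. These are the sections which span $V_3$, so by theorem \ref{thm-main} they always do. Since they are explicit, they also extend over families of curves, without any vanishing theorem on $\Jb$.

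\begin{cor}\label{cor-families}
Let $S$ be a $k$-scheme of finite type and let $\mathcal{X}\rightarrow S$ be a flat projective morphism whose geometric fibers are integral curves. Then $\LL^3$ is relatively very ample on the compactified Jacobian of $\mathcal{X}/S$.
\end{cor}

Although the singularities play no role in these results, irreducibility does. For a reduced curve one takes $\Jb$ to be Simpson's moduli space of semistable sheaves, which we recall in section \ref{sec-reducible}. In that generality no fixed power of $\LL$ is very ample.

\begin{thm}\label{thm-reducible}
Suppose that $k$ has characteristic zero, and let $X$ be the curve of genus $g\geq 2$ obtained by joining $g$ cuspidal cubics transversally at their cusps. If $n\geq 1$ and $\LL^n$ is very ample, then
\[
n^{2g}\geq (g-1)!.
\]
\end{thm}

The classical proof of the Lefschetz theorem separates two points by a translate of $\Theta$ that contains one and misses the other. This cannot work on $\Jb$. For example, if the normalization is $\nu:\PP^1\rightarrow X$, then $\nu_*\OO(-1)$ lies on no translate of $\Theta$. Esteves gets around this by using theta divisors of vector bundles of rank $\max(e_X,2)$, which is where the bound in proposition \ref{prop-esteves} comes from.

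Instead of looking for divisors through a given point, we fix a finite subscheme $\Spec A\subset\Jb$ and argue in two steps. In section \ref{sec-cross} we show that certain cross-ratios of translates of $\theta$ generate $A$ as an \emph{algebra}, because a family of sheaves can be rebuilt from them. In section \ref{sec-products} we pass from algebra generators to a linear span. We show that the span of the products of $n$ translates, with a general total class, grows with $n$ until it is stable under multiplication by the cross-ratios. At that point it must be all of $A$.

\subsection{Acknowledgments}
Several ideas in the proof come from elsewhere. Products of translates are the basis of the classical argument \cite[\S 17]{Mumford}, and their use on $\Jb$ goes back to \cite{Soucaris, Esteves}. Equation \ref{eq-szego} below is the expression of the Szeg\H{o} kernel as a ratio of theta functions. For smooth curves it is found in Fay's book \cite{Fay}, and Ben-Zvi and Biswas treat it using determinants of cohomology in \cite{BZB}. Proposition \ref{prop-cross} is an analogue of the fact that a point of the Sato Grassmannian is determined by its tau function \cite{SW}. Finally, the principle that a product of subspaces either grows or has a large stabilizer is that of the linear versions of Kneser's addition theorem \cite{HLX, BL}. We prove the forms of these statements that we need.

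\section{Translates of the Theta Divisor}\label{sec-translates}
In this section we define the spaces $V_n$ and prove proposition \ref{prop-cartier}.

Let $X^\circ$ be the smooth locus of $X$. Let $J$ be the generalized Jacobian, which is a smooth connected group acting on $\Jb$ by tensor product. We write $G$ for the group of divisors of degree zero supported on $X^\circ$. Every line bundle has a rational section which generates it at the singular points, so $G\rightarrow J(k)$ is surjective.

By a \emph{family} over a $k$-scheme $T$ of finite type we mean a $T$-flat coherent sheaf $I$ on $X\times T$ whose fibers are rank-1 torsion-free. It is a line bundle on $X^\circ\times T$, so each point $x\in X^\circ$ gives a line bundle $I_x=I|_{x\times T}$ on $T$. We denote the projection to $T$ by $p$, and we fix a universal family $\II$ over $\Jb$.

For a family $I$, we put
\[
\lambda(I)=(\det Rp_*I)^{-1}.
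\]
This line bundle commutes with base change and is multiplicative in short exact sequences \cite{KM}. If the fibers have Euler characteristic zero, then $Rp_*I$ is locally represented by a map between vector bundles of the same rank. The determinant of that map is a canonical section $\theta(I)$ of $\lambda(I)$. By definition, $\LL=\lambda(\II)$ and $\theta=\theta(\II)$.

Let $L$ be a line bundle on $X$ and let $x\in X^\circ$. The exact sequence
\[
0\rightarrow I\otimes L\rightarrow I\otimes L(x)\rightarrow I_x\otimes_k L(x)|_x\rightarrow 0
\]
gives an isomorphism $\lambda(I\otimes L(x))\cong\lambda(I\otimes L)\otimes I_x^{-1}$ which depends only on a basis of the line $L(x)|_x$. By adding and removing one point at a time, for any divisor $D=\sum n_xx$ on $X^\circ$ we obtain
\begin{equation}\label{eq-twist}
\lambda(I\otimes L(D))\cong\lambda(I\otimes L)\otimes N_D,\qquad N_D=\bigotimes_x I_x^{-n_x}.
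\end{equation}
Changing the order of the points changes this isomorphism at most by a sign, which depends only on Euler characteristics \cite{KM}. It is therefore well defined up to a constant in $k^\times$. Up to such constants, it is compatible with isomorphisms of $L$, and the isomorphisms for $D$ and $D'$ compose to the one for $D+D'$. We will only be concerned with $k$-linear spans and $k$-subalgebras, so these constants will not matter.

For $D\in G$, equation \ref{eq-twist} turns $\theta(\II(D))$ into a section
\[
\theta_D\in H^0(\Jb,\LL\otimes N_D).
\]

\begin{defn}
The space $V_n\subset H^0(\Jb,\LL^n)$ is the span of the products $\theta_{D_1}\cdots\theta_{D_n}$, where $D_i\in G$ and $D_1+\dots+D_n=0$.
\end{defn}

Every $n$-tuple of degree zero line bundles with trivial product comes from such divisors, since we may choose $D_1,\dots,D_{n-1}$ first and then solve for $D_n$.

The first assertion of the next lemma is due to Soucaris \cite[proof of Proposition 7]{Soucaris}.

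\begin{lem}\label{lem-orbit}
Let $I$ be a rank-1 torsion-free sheaf with $\chi(I)=0$. Then the closed set
\[
\Theta_I=\{L\in J : h^0(I\otimes L)>0\}
\]
is not all of $J$. At a general point of each of its irreducible components, $h^0(I\otimes L)=1$.
\end{lem}
\begin{proof}
Choose an effective divisor $E$ on $X^\circ$ with $H^1(I(E))=0$, so that $h^0(I(E))=\deg E$. A nonzero section of a torsion-free sheaf does not vanish at a general point. So after subtracting $\deg E$ general points from $E$, no sections remain. This proves the first assertion.

If the second fails, then by semicontinuity $h^0\geq 2$ on a whole component $Y$ of $\Theta_I$. The image of
\[
Y\times X^\circ\times X^\circ\rightarrow J,\qquad (L,x,y)\mapsto L(y-x)
\]
then lies in $\Theta_I$. It is irreducible and contains $Y$, so it equals $Y$. But the divisors $y-x$ generate $G$, so $Y=J$, contradicting the first assertion.
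\end{proof}

\begin{proof}[Proof of proposition \ref{prop-cartier}]
The action $a:J\times\Jb\rightarrow\Jb$ differs from the second projection by an automorphism of $J\times\Jb$, so it is faithfully flat. The scheme $\widetilde{\Theta}=a^{-1}(\Theta)$ is locally defined by one equation. By lemma \ref{lem-orbit}, applied over the algebraic closures of the residue fields of $\Jb$, this equation is a nonzerodivisor on every fiber of the second projection. The local criterion of flatness \cite[\S 22]{Matsumura} then shows that $\widetilde{\Theta}$ is an effective Cartier divisor, and that it is flat over $\Jb$ under the second projection. Since $a$ is faithfully flat, $\Theta$ is an effective Cartier divisor.

Let $\Theta^\circ\subset\Theta$ be the open set where $h^0=h^1=1$. We claim that it contains every associated point of $\Theta$. We apply \cite[Theorem 23.2]{Matsumura} to the two flat maps out of $\widetilde\Theta$. An associated point of $\Theta$ is the image under $a$ of an associated point $\xi$ of $\widetilde{\Theta}$, and $\xi$ is an associated point of its fiber under the second projection. That fiber is a Cartier divisor in a smooth variety, so $\xi$ is one of its generic points. The claim now follows from the second assertion of lemma \ref{lem-orbit}.

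By \cite[\S 5, 8.2]{AK}, the Abel map is the structure map of $\PP(\mathcal{H})$, where $\mathcal{H}$ is the sheaf on $\Jb$ representing the functor $\mathcal{M}\mapsto\Hom(\II,\omega_X\boxtimes\mathcal{M})$. By duality, $\mathcal{H}=R^1p_*\II$. The ideal of $\Theta$ is the zeroth Fitting ideal of $\mathcal{H}$. It annihilates $\mathcal{H}$, so $\mathcal{A}$ factors through $\Theta$. Near a point of $\Theta^\circ$ the sheaf $\mathcal{H}$ is cyclic, and hence locally isomorphic to $\OO_\Theta$. So $\mathcal{A}$ is an isomorphism over $\Theta^\circ$. By the claim, $\OO_\Theta\rightarrow\mathcal{A}_*\OO$ is injective.
\end{proof}

\section{Recovering a Family from Cross-Ratios}\label{sec-cross}
In this section and the next, we fix a closed subscheme $Z=\Spec A\subset\Jb$ of finite length $\ell\geq 1$, and we let $I$ be the restriction of $\II$ to $X\times Z$. We trivialize $\LL|_Z$, and we trivialize $I_x$ for every point $x\in X^\circ$. This trivializes each $N_D$ on $Z$, compatibly with sums of divisors. The restriction of $\theta_D$ then becomes an element
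\[
t_D\in A,
\]
which is well defined up to $k^\times$.

We call a subset of $G$ \emph{large} if it contains the preimage of a nonempty open subset of $J$. Large sets are nonempty and are preserved by translation and negation. Since $J$ is irreducible, a finite intersection of large sets is large. Let
\[
U=\{D\in G: t_D\in A^\times\}.
\]
This is the preimage of the complement of finitely many sets as in lemma \ref{lem-orbit}, one for each point of $Z$. So $U$ is large.

\begin{defn}
A \emph{cross-ratio} is an element of $A$ of the form
\[
\frac{t_B\,t_C}{t_{B'}\,t_{C'}}
\]
where $B,C,B',C'\in U$ and $B+C=B'+C'$.
\end{defn}

\begin{prop}\label{prop-cross}
The cross-ratios generate $A$ as a $k$-algebra.
\end{prop}

To prove this, we first describe the family by explicit sections. Fix $D_0\in U$ and put $F=I(D_0)$, so that $H^0(F)=H^1(F)=0$. For $y\in X^\circ$, it follows that $H^1(F(y))=0$ and that the evaluation map
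\[
H^0(F(y))\rightarrow F(y)|_y\cong I_y=A
\]
is an isomorphism. Let $s_y$ be the section which maps to $1$.

For $x\neq y$ in $X^\circ$, the complexes $Rp_*F$ and $Rp_*F(y-x)$ are represented by the evaluation maps of $H^0(F(y))$ at $y$ and at $x$. Equation \ref{eq-twist} identifies $\lambda(F)$ and $\lambda(F(y-x))$ with $H^0(F(y))^{-1}\otimes I_y$ and $H^0(F(y))^{-1}\otimes I_x$, and under these identifications the two theta sections are the two evaluation maps. Therefore, up to a constant in $k^\times$,
\begin{equation}\label{eq-szego}
s_y(x)=\frac{t_{D_0+y-x}}{t_{D_0}}.
\end{equation}

\begin{lem}\label{lem-generation}
There is an integer $N$ such that for every finite set $\Sigma\subset X^\circ$ with at least $N$ points, the sections $s_y$ with $y\in\Sigma$ generate $F$ on $(X\setminus\Sigma)\times Z$.
\end{lem}
\begin{proof}
Let $H$ be a very ample line bundle on $X$, and take $N=g+\deg H$. By Riemann-Roch, $\OO(\Sigma)\otimes H^{-1}$ has a nonzero section. This gives a map $F\rightarrow F(\Sigma)\otimes H^{-1}$ whose cokernel has finite support, so $H^1(F(\Sigma)\otimes H^{-1})=0$. Thus $F(\Sigma)$ is $0$-regular in the sense of Castelnuovo and Mumford, and so it is globally generated.

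Since $F$ has no cohomology, $H^0(F(\Sigma))$ maps isomorphically to the sum of the fibers of $F(\Sigma)$ at the points of $\Sigma$. The sections $s_y$ are therefore an $A$-basis of $H^0(F(\Sigma))$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop-cross}]
Let $R\subset A$ be the subalgebra generated by the cross-ratios, and let $K$ be the function field of $X$.

We first show that suitable ratios of the sections $s_y$ are defined over $R$. The set of pairs $(x,y)\in X^\circ\times X^\circ$ with $D_0+y-x\in U$ is open and contains the diagonal. Removing the diagonal leaves a nonempty open set $\Omega$. Fix $(x_0,y_0)\in\Omega$, and let $Y$ be the cofinite set of points $y$ with $(x_0,y)\in\Omega$.

By equation \ref{eq-szego}, for each $y\in Y$ the section $s_y$ generates $F$ near $x_0$. In particular, $s_{y_0}$ is a basis of the generic stalk of $F$ over $K\otimes_kA$. So $s_y=f_ys_{y_0}$ for some $f_y\in K\otimes_kA$ which is regular and invertible at $x_0$. Put $\varphi_y=f_y/f_y(x_0)$. For all but finitely many $x$, both $(x,y)$ and $(x,y_0)$ lie in $\Omega$, and then up to a constant in $k^\times$,
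\[
\varphi_y(x)=\frac{s_y(x)\,s_{y_0}(x_0)}{s_{y_0}(x)\,s_y(x_0)}
=\frac{t_{D_0+y-x}\;t_{D_0+y_0-x_0}}{t_{D_0+y_0-x}\;t_{D_0+y-x_0}}.
\]
This is a cross-ratio. The image of $\varphi_y$ in $K\otimes_k(A/R)$ therefore vanishes at infinitely many points, and we conclude that
\begin{equation}\label{eq-descent}
\varphi_y\in K\otimes_kR\qquad\text{for all } y\in Y.
\end{equation}

Now let $A'=A\otimes_RA$, let $e_1,e_2:A\rightarrow A'$ be the two natural maps, and let $F_1,F_2$ be the corresponding pullbacks of $F$. Each $F_j$ is flat over the Artin ring $A'$, so it has a finite filtration whose quotients are torsion-free sheaves on $X$. It therefore embeds in its generic stalk, which we identify with $K\otimes_kA'$ by means of $s_{y_0}$.

Let $\Sigma\subset Y$ be a set of $N$ points. By lemma \ref{lem-generation}, over $X\setminus\Sigma$ the sheaf $F_j$ is the $\OO_X\otimes_kA'$-submodule of $K\otimes_kA'$ generated by the elements $e_j(\varphi_y)$ with $y\in\Sigma$. By equation \ref{eq-descent}, these elements do not depend on $j$. Applying this to two disjoint choices of $\Sigma$, we find that $F_1$ and $F_2$ are the same subsheaf on all of $X$.

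After twisting by $-D_0$, this says that the two maps $\Spec A'\rightarrow Z\subset\Jb$ classify isomorphic families. So they are equal, which means that $e_1=e_2$. Then $a\otimes b=ab\otimes 1$ in $A'$ for all $a,b\in A$, so $A\otimes_R(A/R)=0$ and hence $(A/R)\otimes_R(A/R)=0$. A nonzero finitely generated module has a nonzero tensor square, so $A=R$.
\end{proof}

\section{From Cross-Ratios to Products}\label{sec-products}
We keep the notation of section \ref{sec-cross}. For $n\geq 1$ and $D\in G$, let
\[
W_n(D)=\operatorname{span}_k\{t_{D_1}\cdots t_{D_n} : D_i\in G,\ D_1+\dots+D_n=D\}\subset A.
\]
The image of $V_n$ in $A$ is $W_n(0)$. It is easier to treat a general $D$ first, and the following lemma allows us to do so.

\begin{lem}\label{lem-semicontinuity}
The dimension of $W_n(D)$ depends only on the class of $\OO(D)$ in $J$, and it is a lower semicontinuous function of that class.
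\end{lem}
\begin{proof}
For a line bundle $L$ of degree zero, let $\Lambda_L=H^0(Z,\lambda(I\otimes L))$. Given $D_1,\dots,D_{n-1}\in G$ with sum $E$, equation \ref{eq-twist} and our trivialization of $N_{-E}$ allow us to regard
\begin{equation}\label{eq-generators}
t_{D_1}\cdots t_{D_{n-1}}\,\theta(I\otimes L(-E))
\end{equation}
as an element of $\Lambda_L$, up to $k^\times$. The dimension of the span of these elements depends only on the isomorphism class of $L$. When $L=\OO(D)$, the isomorphism $\Lambda_L\cong A$ given by equation \ref{eq-twist} carries this span to $W_n(D)$.

Now replace $L$ by a Poincar\'e bundle on $X\times J$. The spaces $\Lambda_L$ become the fibers of a vector bundle on $J$. The lines $L(x)|_x$ used in the construction of equation \ref{eq-twist} become line bundles on $J$, which we may trivialize locally. So for fixed $D_1,\dots,D_{n-1}$, the element (\ref{eq-generators}) is locally a regular section of that vector bundle. The lemma follows because linear independence of finitely many sections is an open condition.
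\end{proof}

Let $d_n$ be the largest value of $\dim W_n(D)$, and let $G_n\subset G$ be the set where it is attained. By lemma \ref{lem-semicontinuity}, $G_n$ is large. Directly from the definition we have
\begin{equation}\label{eq-inclusion}
t_BW_n(D)\subset W_{n+1}(D+B).
\end{equation}
Taking $B\in U$ shows that $d_{n+1}\geq d_n$.

\begin{lem}\label{lem-growth}
If $d_{n+1}=d_n$, then $d_n=\ell$.
\end{lem}
\begin{proof}
By comparing dimensions, the inclusion (\ref{eq-inclusion}) is an equality whenever $D\in G_n$ and $B\in U$.

Let $c=t_Bt_C/(t_{B'}t_{C'})$ be a cross-ratio, and suppose that both $D$ and $D'=D+B-B'$ lie in $G_n$. Since $D'+B'=D+B$ and $D'+C=D+C'$, we get
\begin{align*}
t_BW_n(D)&=W_{n+1}(D+B)=t_{B'}W_n(D'),\\
t_CW_n(D')&=W_{n+1}(D+C')=t_{C'}W_n(D).
\end{align*}
Together these give $t_Bt_CW_n(D)=t_{B'}t_{C'}W_n(D)$. So $cW_n(D)=W_n(D)$ for all $D$ in a large set.

By proposition \ref{prop-cross}, finitely many cross-ratios generate $A$. Hence $W_n(D)$ is an ideal of $A$ for all $D$ in a large set. On the other hand, $W_n(D)$ contains a unit for all $D$ in the large set $U+(n-1)D_0$. For $D$ in the intersection of these two sets, $W_n(D)=A$.
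\end{proof}

\begin{proof}[Proof of theorem \ref{thm-main}]
We have $d_1=1$, so lemma \ref{lem-growth} gives $d_m=\ell$ for all $m\geq\ell$. Suppose that $\ell\leq r+1$ and $n\geq r+2$. Then $d_{n-1}=\ell$. Choose $B$ in the large set $U\cap(-G_{n-1})$. By equation \ref{eq-inclusion},
\[
W_n(0)\supset t_BW_{n-1}(-B)=A.
\]
So $V_n$ surjects onto $H^0(Z,\LL^n|_Z)$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor-families}]
Relative very ampleness may be checked \'etale locally on $S$. Let $s$ be a closed point of $S$. By theorem \ref{thm-main}, finitely many products $\theta_{D_1}\theta_{D_2}\theta_{D_3}$ embed the fiber over $s$. (In genus zero that fiber is a point, and $\theta^3$ does so.) After passing to an \'etale neighborhood of $s$, there is a universal sheaf, and the points of the divisors involved extend to sections of the smooth locus of $\mathcal{X}/S$. The construction of equation \ref{eq-twist} applies to these sections, with the lines $L(x)|_x$ replaced by line bundles on $S$. So after shrinking $S$, our products extend to sections of $\LL^3$. They generate $\LL^3$ along the fiber over $s$ and embed that fiber. By properness, they define a closed embedding over a neighborhood of $s$.
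\end{proof}

\section{Examples: The Limits of the Theorem}

\subsection{Sharpness of the Exponent}
The following proposition, together with theorem \ref{thm-main}, proves corollary \ref{cor-three}.

\begin{prop}\label{prop-sharp}
Let $X$ be an integral projective curve with $g\geq 1$. Then neither $\LL$ nor $\LL^2$ is very ample. If $X$ has geometric genus at most one, then for every $r\geq 0$ the line bundle $\LL^{r+1}$ fails to be $r$-very ample.
\end{prop}
\begin{proof}
We first choose a finite birational map $\nu:Y\rightarrow X$. If the normalization of $X$ has positive genus, we let $Y$ be the normalization. Otherwise the normalization $\PP^1\rightarrow X$ is not a closed embedding, so it contracts some subscheme of length two. It therefore factors through the nodal or cuspidal cubic obtained by pinching that subscheme, and we let $Y$ be this cubic. Let $h\geq 1$ be the arithmetic genus of $Y$.

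For a line bundle $M$ of degree $h$ on $Y$, the ideal of the diagonal in $Y\times Y$ defines a morphism
\[
\alpha:Y\rightarrow\Jb,\qquad y\mapsto\nu_*(\mathfrak{m}_y\otimes M).
\]
The map $y\mapsto\mathfrak{m}_y\otimes M$ embeds $Y$ in its own compactified Jacobian \cite[8.8]{AK}. Also, families on $Y$ over an Artin ring embed in their generic stalks, so an $\OO_X$-linear isomorphism between two of them is $\OO_Y$-linear. Hence $\alpha$ is injective on points and on tangent vectors, and it is a closed embedding. From the exact sequence
\[
0\rightarrow \II_\Delta\otimes (M\boxtimes\OO_Y)\rightarrow M\boxtimes\OO_Y\rightarrow \Delta_*M\rightarrow 0
\]
we get $\alpha^*\LL\cong M$.

If $h=1$, then $h^0(M^{r+1})=r+1$, and a nonzero section vanishes on a subscheme of length $r+1$. Restriction to that subscheme has a kernel, so it is not surjective. Thus $\LL^{r+1}$ is not $r$-very ample.

If $h\geq 2$, then $Y$ is smooth, and we may choose $M$ with $M^2\cong\omega_Y(x+y)$ for two distinct points $x$ and $y$. Every section of this bundle which vanishes at $x$ also vanishes at $y$.

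In both cases $\LL^2$ is not very ample, and so neither is $\LL$.
\end{proof}

\subsection{Reducible Curves}\label{sec-reducible}
\subsubsection{Preliminaries}
From now on $k$ has characteristic zero and $X$ is a reduced projective curve. A torsion-free sheaf with $\chi=0$ is \emph{semistable} if all of its subsheaves have $\chi\leq 0$. This is an open condition in families, and it holds if the sheaf has no global sections.

Consider the stack of semistable sheaves with $\chi=0$ and rank one on each component. Simpson's construction \cite[\S 1]{Simpson} gives a projective scheme $\Jb$ which is a good moduli space for this stack in the sense of \cite{Alper}. The closed points of the stack are direct sums of stable sheaves with $\chi=0$, so their automorphisms act trivially on $\lambda$. By \cite[Theorem 10.3]{Alper}, $\lambda$ descends to a line bundle $\LL$ on $\Jb$. Since $\Jb$ is a good moduli space, $\theta$ descends as well, and the regular functions on $\Jb\setminus\Theta$ are exactly the regular functions on the open substack where $\theta\neq 0$.

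\subsubsection{Proof of the Lower Bound}
\begin{proof}[Proof of theorem \ref{thm-reducible}]
Let $\widetilde{X}$ be the disjoint union of $g$ projective lines with coordinates $z_1,\dots,z_g$, and let $\Gamma\subset\widetilde{X}$ be the union of the double points $z_i^2=0$. The curve $X$ is obtained by pinching $\Gamma$ to a single point, and we denote the resulting map by $\nu:\widetilde{X}\rightarrow X$. The space $V=H^0(\OO_\Gamma)$ has a basis $e_1,\dots,e_g,z_1,\dots,z_g$, where the $e_i$ are the idempotents. Let $V_0=H^0(\OO_{\widetilde{X}})$ be the span of the $e_i$.

\begin{description}
\item[A family over a Grassmannian:] \hfill \\
The maximal ideal of the singular point kills $V$. So every $g$-dimensional subspace $W\subset V$ gives an $\OO_X$-module
\[
I_W=\ker(\nu_*\OO_{\widetilde{X}}\rightarrow V/W).
\]
These form a flat family of torsion-free sheaves with $\chi=0$ over $\Gr=\Gr(g,V)$. Their cohomology is computed by the map $V_0\rightarrow V/W$. Hence $\lambda$ is the Pl\"ucker line bundle $\OO(1)$, and $\theta$ is a Pl\"ucker coordinate.

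The open set $\theta\neq 0$ is the space of $g\times g$ matrices $T$, where $W$ is spanned by the vectors $z_j+\sum_iT_{ij}e_i$. Rescaling $\OO_{\widetilde{X}}$ on each component conjugates $T$ by a diagonal matrix and does not change the isomorphism class of $I_W$. So functions on $\Jb\setminus\Theta$ pull back to polynomials in $T$ which are invariant under diagonal conjugation.

\item[Functions coming from $\LL^n$:] \hfill \\
The set of $W$ for which $I_W$ is not semistable is a closed subset of the irreducible divisor $\theta=0$. It is a proper subset, because $V_0$ lies on this divisor and $I_{V_0}$ is semistable, being the direct sum of the structure sheaves of the $g$ cubics. So it has codimension at least two in $\Gr$.

A section $s$ of $\LL^n$ therefore pulls back to a section of $\OO(n)$ on all of $\Gr$, and such a section is a form of degree $n$ in the Pl\"ucker coordinates. Thus $s/\theta^n$ pulls back to an element of the span $P_n$ of the products of $n$ minors of $T$, where we allow the empty minor $1$.

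\item[Functions coming from cycles:] \hfill \\
Let $x_i$ be the point at infinity of the $i$-th line. For any family $I$ without cohomology and any $i\neq j$, we have a map
\[
I_{x_j}\cong I(x_j)|_{x_j}\cong p_*I(x_j)\rightarrow I_{x_i},
\]
where the first isomorphism is multiplication by $z_j$. Let $\sigma$ be a $g$-cycle in the symmetric group. Composing these maps around $\sigma$ gives an endomorphism of the line bundle $I_{x_1}$, that is, a function on the base. It is functorial in $I$, so it defines a regular function on $\Jb\setminus\Theta$.

The space $H^0(I_W(x_j))$ is spanned by $z_j+\sum_iT_{ij}e_i$, so for $I_W$ the map above is multiplication by $T_{ij}$. Our function therefore pulls back to the monomial
\[
T_\sigma=\prod_jT_{\sigma(j)j}.
\]

\item[Comparing the two:] \hfill \\
For a polynomial $f$ in $T$, let $c(f)\in k^{(g-1)!}$ be the list of the coefficients in $f$ of the monomials $T_\sigma$. The factor $\prod_{j\in E}T_{\sigma(j)j}$ of $T_\sigma$ is invariant only if $\sigma(E)=E$. So $T_\sigma$ is not a product of two nonconstant invariant monomials, and for invariant polynomials $f$ and $f'$ we have
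\begin{equation}\label{eq-leibniz}
c(ff')=f(0)c(f')+f'(0)c(f).
\end{equation}
A product of $n$ minors has $c\neq 0$ only if the row sets of the minors partition $\{1,\dots,g\}$, and likewise their column sets. There are at most $n^{2g}$ such products, so $\dim c(P_n)\leq n^{2g}$.

If $\LL^n$ is very ample, then the functions $s/\theta^n$ generate the coordinate ring of $\Jb\setminus\Theta$. Each $T_\sigma$ is then a polynomial in invariant elements of $P_n$, and equation \ref{eq-leibniz} shows that $c(T_\sigma)\in c(P_n)$. The vectors $c(T_\sigma)$ are a basis of $k^{(g-1)!}$, so $(g-1)!\leq n^{2g}$.
\end{description}
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} Allen Altman, Steven Kleiman, \emph{Compactifying the Picard Scheme}, Adv. Math. 35 (1980).
\bibitem{Soucaris} A. Soucaris, \emph{The Ampleness of the Theta Divisor on the Compactified Jacobian of a Proper and Integral Curve}, Compositio Math. 93 (1994).
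\bibitem{Esteves} Eduardo Esteves, \emph{Very Ampleness for Theta on the Compactified Jacobian}, Math. Z. 226 (1997), arXiv:alg-geom/9709005.
\bibitem{Mumford} David Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.
\bibitem{ACK} Luis \'Alvarez-C\'onsul, Alastair King, \emph{A Functorial Construction of Moduli of Sheaves}, Invent. Math. 168 (2007).
\bibitem{CMK} Sebastian Casalaina-Martin, Jesse Kass, \emph{A Riemann Singularity Theorem for Integral Curves}, Amer. J. Math. 134 (2012), arXiv:0907.0212.
\bibitem{BS} Thomas Bauer, Tomasz Szemberg, \emph{Higher Order Embeddings of Abelian Varieties}, Math. Z. 224 (1997).
\bibitem{Fay} John Fay, \emph{Theta Functions on Riemann Surfaces}, Lecture Notes in Math. 352, 1973.
\bibitem{BZB} David Ben-Zvi, Indranil Biswas, \emph{Theta Functions and Szeg\H{o} Kernels}, arXiv:math/0211441.
\bibitem{SW} Graeme Segal, George Wilson, \emph{Loop Groups and Equations of KdV Type}, Publ. Math. IH\'ES 61 (1985).
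\bibitem{HLX} Xiang-Dong Hou, Ka Hin Leung, Qing Xiang, \emph{A Generalization of an Addition Theorem of Kneser}, J. Number Theory 97 (2002).
\bibitem{BL} Vincent Beck, C\'edric Lecouvey, \emph{Additive Combinatorics Methods in Associative Algebras}, arXiv:1504.02287.
\bibitem{KM} Finn Knudsen, David Mumford, \emph{The Projectivity of the Moduli Space of Stable Curves I: Preliminaries on ``det'' and ``Div''}, Math. Scand. 39 (1976).
\bibitem{Matsumura} Hideyuki Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.
\bibitem{Simpson} Carlos Simpson, \emph{Moduli of Representations of the Fundamental Group of a Smooth Projective Variety I}, Publ. Math. IH\'ES 79 (1994).
\bibitem{Alper} Jarod Alper, \emph{Good Moduli Spaces for Artin Stacks}, Ann. Inst. Fourier 63 (2013).
\end{thebibliography}
\end{document}
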